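\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fh}{\widehat f_n}
\newcommand{\ft}{\widetilde f_n}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\CV}{CV}

\begin{document}

\title{A Bahadur representation for M-type smoothers with non-smooth losses and arbitrary convex penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A guiding principle of robust smoothing is that a penalized M-estimator behaves like the penalized least-squares estimator computed from pseudo-data, in which the errors are replaced by their standardized scores. Existing proofs rely on a smooth loss or on a special form of the smoother. We establish the principle for every convex penalty or constraint, every design, and a class of convex losses that includes the quantile and Huber losses. The result is a finite-sample inequality whose constants do not depend on the penalty, the design or the sample size. It involves no entropy or eigenvalue conditions, and its remainder has the Bahadur--Kiefer exponent, which cannot be improved. For bounded scores the errors need no moments, and uniform consistency of the least-squares fit suffices for first-order equivalence in $\mathcal L^1$. Equivalence in $\mathcal L^2$ can fail in this generality, but it holds for the usual roughness penalties, with or without shape constraints. The same method shows that, over equicontinuous classes, cross-validation estimates the loss of the robust fit with the exact constant.
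\end{abstract}

\section{Introduction}

Suppose that responses are recorded at fixed points $t_1,\ldots,t_n$ of an arbitrary set, according to
\begin{equation}
Y_i=f_o(t_i)+\epsilon_i,\qquad (i=1,\ldots,n),
\end{equation}
where the errors are independent and identically distributed and may have no finite moments. Many robust and quantile estimators of $f_o$ are minimizers $\fh$ of
\begin{equation}\label{M}
\frac1n\sum_{i=1}^n\rho(Y_i-f(t_i))+J(f),
\end{equation}
for a convex loss $\rho$ and a convex penalty $J$ that may take the value $+\infty$. The choice $J(f)=\lambda\int|f^{(m)}|^2$ gives the M-type smoothing splines of Huber (1979). Total variation penalties give the quantile smoothing splines of Koenker et al.\ (1994) and quantile trend filtering. Indicators of convex sets give monotone, convex and Lipschitz regression. Kernel methods and $\ell_1$- or nuclear-norm-penalized regression also have this form.

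The basic question about \eqref{M} is how it compares with least squares. An idea going back to Huber (1973) and Cox (1983) suggests an exact answer. Let $\psi$ be the score function and let $\xi$ be the slope of $t\mapsto\E\psi(\epsilon_1+t)$ at zero. Then $\fh$ should agree to first order with the minimizer $\ft$ of
\begin{equation}\label{LS}
\frac{\xi}{2n}\sum_{i=1}^n|\widetilde Y_i-f(t_i)|^2+J(f),\qquad \widetilde Y_i=f_o(t_i)+\psi(\epsilon_i)/\xi .
\end{equation}
The $\widetilde Y_i$ are called pseudo-data. A statement of this kind is a Bahadur representation. It says much more than a rate of convergence, since it identifies the leading term of the error and reduces its study to a least-squares problem, with bounded noise when $\psi$ is bounded.

Earlier representations are of two kinds. The first requires a smooth loss. Cox (1983) and Oh et al.\ (2007) assume that $\psi$ has a bounded second derivative, and Shang and Cheng (2013) treat smoothing splines with smooth criteria. Bellec and Kuchibhotla (2019), whose aim is closest to ours, allow general convex penalties. They require a loss with a Lipschitz second derivative, a sub-Gaussian random design, and error vectors lying in a set of small Gaussian complexity. The second kind allows non-smooth losses but uses the structure of particular estimators, such as series or partitioning estimators (Belloni et al., 2019; Cattaneo et al., 2024). For non-smooth losses and penalized or constrained estimators, the general results known to us give orders of magnitude. See Kalogridis (2020) for smoothing splines, Kalogridis (2026) for reproducing kernel Hilbert spaces, and Chinot et al.\ (2020) and Madrid Padilla and Chatterjee (2022) for convex classes.

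In this paper we prove the representation for non-smooth losses and all convex $J$. The penalty and the design enter only through the behaviour of the least-squares estimator. The proof uses no empirical process theory. It rests on the fact that, whatever the penalty, each fitted value is a monotone function of its own response. After conditioning on the other responses, the comparison of $\fh$ with $\ft$ becomes an inequality for monotone functions of one real variable. Isolating one observation is familiar from leave-one-out analyses such as that of El Karoui et al.\ (2013), but here no expansion of the estimator is needed.

\section{Main results: equivalence with least squares}

We identify a function with the vector of its values at the design points. The penalty of a vector is the infimum of the penalties of its interpolants. Write $\|g\|_q^q=n^{-1}\sum_i|g(t_i)|^q$ and $\|g\|_\infty=\max_i|g(t_i)|$. If \eqref{M} has several minimizers, $\fh$ denotes the one with the smallest $\|\cdot\|_2$-norm. For $\delta>0$ put
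\[
H_\delta(x)=\min(x^2,\delta|x|),\qquad \Delta_\delta(g)=\frac1n\sum_{i=1}^nH_\delta(g(t_i)).
\]
Madrid Padilla and Chatterjee (2022) use this discrepancy with $\delta=1$. It satisfies
\begin{equation}\label{norms}
\|g\|_1\le\Delta_\delta(g)^{1/2}+\Delta_\delta(g)/\delta,\qquad\text{and}\qquad \Delta_\delta(g)=\|g\|_2^2\ \text{ if }\|g\|_\infty\le\delta .
\end{equation}
We also use $D(f,g)=J(f)+J(g)-2J((f+g)/2)\ge0$. For smoothing splines this is $(\lambda/2)\int|f^{(m)}-g^{(m)}|^2$, so it controls derivatives. Our assumptions are the following.

\begin{itemize}
\item[(A1)] The loss $\rho:\R\to\R$ is convex and minimal at zero, and $\psi$ is a choice of its subgradient.
\item[(A2)] For some $\kappa>0$, the function $\psi$ is Lipschitz on $(-\infty,-\kappa]$ and on $[\kappa,\infty)$, $\psi(-\kappa)<0<\psi(\kappa)$, and $\Pr(\epsilon_1<-\kappa)$ and $\Pr(\epsilon_1>\kappa)$ are positive.
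\item[(A3)] $\E\psi(\epsilon_1)=0$, $\tau^2=\E\psi^2(\epsilon_1)<\infty$, and $\E\psi(\epsilon_1+t)=\xi t+o(t)$ as $t\to0$, with $\xi>0$.
\item[(A4)] $J:\R^n\to(-\infty,\infty]$ is convex, lower semicontinuous and not identically infinite.
\end{itemize}

Condition (A3) is the Fisher-consistency condition of Kalogridis (2020). We measure its remainder by
\[
\omega(\delta)=\sup_{0<|t|\le3\delta}\left|t^{-1}\E\psi(\epsilon_1+t)-\xi\right|,
\]
which tends to zero with $\delta$. Condition (A2) keeps the jumps of $\psi$ in the interior of the range of the errors. In asymptotic statements $J$, $f_o$ and the design may change with $n$, while $\rho$ and the error distribution are fixed.

Example 1 (Quantiles). For the check loss, (A1)--(A3) hold if zero is the relevant quantile of $\epsilon_1$ and the error density is continuous and positive there. If the density is H\"older continuous of order $1/2$ at zero, then $\omega^2(\delta)=O(\delta)$.

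Example 2 (Other losses). For the Huber, expectile, $\log\cosh$ and $\mathcal L^p$ losses with $1<p\le 2$, (A2) holds whenever $\epsilon_1$ takes both signs with positive probability. Condition (A3) for these losses is discussed in Kalogridis (2020).

The scale of the problem is set by least squares. For $k=1,2$, let $\widetilde f_{n,k}$ minimize \eqref{LS} with $\psi(\epsilon_i)$ replaced by $k\psi(\epsilon_i)$, so that $\widetilde f_{n,1}=\ft$. Throughout, $r_n>0$ is any number with
\begin{equation}\label{r}
r_n^2\ \ge\ \frac1n+\E\|\widetilde f_{n,2}-f_o\|_2^2+\frac1n\sum_{i=1}^n\Cov\{\psi(\epsilon_i),\widetilde f_{n,2}(t_i)\}.
\end{equation}
The sum of covariances is proportional to the degrees of freedom of the fit (Efron, 2004). If $J(f_o)<\infty$, the optimality condition for $\widetilde f_{n,2}$ shows that the last two terms in \eqref{r} are at most a constant times
\begin{equation}\label{offset}
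\E\sup_f\Big[\frac3n\sum_{i=1}^n\psi(\epsilon_i)(f-f_o)(t_i)-\frac\xi2\|f-f_o\|_2^2-J(f)+J(f_o)\Big].
\end{equation}
This is the quantity bounded in standard proofs of least-squares rates, so $r_n$ may be taken to be the rate those proofs give.

No linearization can be expected if the least-squares error is carried by a few large coordinates. We therefore consider levels $\delta$ that satisfy the Lindeberg-type condition
\begin{equation}\label{L}
\frac1n\sum_{i=1}^n\E\big(|\ft(t_i)-f_o(t_i)|-\delta\big)_+^2\le\delta^2r_n^2 .
\end{equation}
For instance, \eqref{L} holds if $\delta^4\ge\E\|\ft-f_o\|_4^4/r_n^2$. Below, $\delta_0>0$ and $C$ depend only on $\rho$ and the error distribution, and $C$ also on $M$ where a bound $M$ is assumed.

\begin{theorem}\label{T1}
Assume (A1)--(A4), and that $\|f-f_o\|_\infty\le M$ whenever $J(f)<\infty$. Then $\E\|\fh-f_o\|_2^2\le Cr_n^2$ and, for every $\delta\in(0,\delta_0]$ satisfying \eqref{L},
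\[
\E\big\{\Delta_\delta(\fh-\ft)+D(\fh,\ft)\big\}\le C\{\delta+\omega^2(\delta)\}\,r_n^2 .
\]
\end{theorem}

In this setting $\|\fh-\ft\|_q^q\le\Delta_\delta^{q/2}+(2M)^{q-1}\Delta_\delta/\delta$ for $1\le q<2$. Hence, if $r_n\to0$ and each fixed $\delta>0$ satisfies \eqref{L} for large $n$, then
\[
\E\|\fh-\ft\|_q^q=o(r_n^q),\qquad 1\le q<2 .
\]
The next theorem removes the bound $M$. No restriction on $J$ remains beyond (A4).

\begin{theorem}\label{T2}
Assume (A1)--(A4). Let $K\ge1$, and let $\delta\in(0,\delta_0]$ satisfy \eqref{L} and $\delta\ge\E\|\ft-f_o\|_\infty$. With probability at least $1-C(K^{-1}+\E\|\widetilde f_{n,2}-f_o\|_\infty)$, the estimator $\fh$ exists, $\Delta_1(\fh-f_o)\le K^2r_n^2$, and
\[
\Delta_\delta(\fh-\ft)+D(\fh,\ft)\le K^2\{\delta+\omega^2(\delta)\}\,r_n^2 .
\]
\end{theorem}

For bounded scores, uniform consistency of least squares implies \eqref{L}. This gives the pseudo-data principle in its simplest form.

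\begin{cor}\label{C1}
Assume (A1)--(A4), that $\psi$ is bounded, $r_n\to0$, and $\E\|\widetilde f_{n,k}-f_o\|_\infty\to0$ for $k=1,2$. Then
\[
\|\fh-\ft\|_1=o_P(r_n)\qquad\text{and}\qquad D(\fh,\ft)=o_P(r_n^2).
\]
If also $\|\fh-f_o\|_\infty=o_P(1)$, then $\|\fh-\ft\|_2=o_P(r_n)$.
\end{cor}

In particular, whenever the least-squares error in the relevant norm is of exact order $r_n$, the ratio of the errors of the two estimators tends to one in probability.

For roughness penalties the consistency hypotheses hold automatically. Let $\Omega\ge0$ be a measure of roughness with the following properties.
\begin{itemize}
\item[(B1)] For each $\eta>0$ there is a $C_\eta$ such that, for all large $n$ and all $g$, $\|g\|_\infty\le\eta\,\Omega(g)+C_\eta\|g\|_1$.
\item[(B2)] $J(f_o)<\infty$ and $J(f)-J(f_o)\ge\lambda\{\Omega(f-f_o)-A\}$ for all $f$, where $A$ is a constant, $\lambda=\lambda_n>0$ and $r_n^2=O(\lambda)$.
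\end{itemize}
Suppose that the design distribution converges weakly to a measure with full support on a compact metric space, and that $\Omega$ is a seminorm for which $\{g:\Omega(g)\le1,\ \sup|g|\le1\}$ is equicontinuous. Then (B1) holds, for otherwise the Arzel\`a--Ascoli theorem would produce a continuous $g$ with $\sup|g|=1$ and $\int|g|=0$. The inequality in (B2) holds for $J=\lambda\Omega^q$ with $q\ge1$ and $\Omega(f_o)=O(1)$, also after adding any convex constraint that $f_o$ satisfies. It holds with $\lambda=1$ for the indicator of a convex class that contains $f_o$ and on which $\Omega$ is bounded.

\begin{cor}\label{C2}
Assume (A1)--(A4), (B1), (B2), that $\psi$ is bounded and that $r_n\to0$. Then
\[
\|\fh-\ft\|_2^2+D(\fh,\ft)=o_P(r_n^2).
\]
\end{cor}

Corollary~\ref{C2} applies to smoothing and thin-plate splines, to all continuous reproducing kernels, and to their shape-constrained versions. It applies to Lipschitz and Lipschitz convex regression in every dimension, including dimensions in which the entropy integral diverges. It also applies when $\Omega(f)$ is the total variation of $f^{(m-1)}$ with $m\ge2$, as in Koenker et al.\ (1994). For an equispaced design and $\lambda\asymp n^{-2m/(2m+1)}$, the entropy bounds used by Mammen and van de Geer (1997) make \eqref{offset} of order $\lambda$. The quantile spline then lies within $o_P(n^{-m/(2m+1)})$ of the locally adaptive regression spline fitted to the pseudo-data.

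On the line the pseudo-errors can be taken Gaussian. Suppose that $\psi$ is bounded and that the functions of finite penalty are uniformly bounded and of uniformly bounded variation. By Koml\'os et al.\ (1976), on a suitable probability space there are independent $N(0,\tau^2)$ variables $Z_i$ with $\max_{j\le n}|\sum_{i\le j}\{\psi(\epsilon_i)-Z_i\}|=O_P(\log n)$. Let $f_n^*$ solve \eqref{LS} with $Z_i$ in place of $\psi(\epsilon_i)$. The two optimality conditions and summation by parts give
\[
\xi\|\ft-f_n^*\|_2^2\le\frac1n\sum_{i=1}^n\{\psi(\epsilon_i)-Z_i\}(\ft-f_n^*)(t_i)=O_P(n^{-1}\log n).
\]
Thus, when the equivalence holds and $\log n=o(nr_n^2)$, the loss affects even these nonlinear smoothers only through a rescaling of the penalty and the classical variance $\tau^2/\xi^2$.

To see that the size of the remainder is right, we specialize to linear smoothers.

\begin{cor}\label{C3}
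Assume (A1)--(A3), that $\psi$ is bounded and that $\omega^2(\delta)=O(\delta)$. Let $J$ be a nonnegative quadratic form on a linear subspace and $+\infty$ elsewhere, so that $\ft=\mathbf S\widetilde Y$ for a matrix $\mathbf S$. Suppose that $\Tr\mathbf S\ge1$ and
\[
\delta_n=\|\mathbf Sf_o-f_o\|_\infty+(\max_iS_{ii}\log n)^{1/2}\to0 .
\]
Then
\[
\|\fh-\ft\|_1^2+D(\fh,\ft)=O_P\big(\delta_n\{\|\mathbf Sf_o-f_o\|_2^2+n^{-1}\Tr\mathbf S\}\big).
\]
\end{cor}

For a linear model with $p=o(n/\log n)$ coefficients and leverages $O(p/n)$, this gives $\|\fh-\ft\|_1=O_P((p/n)^{3/4}\log^{1/4}n)$. For the sample median, $n^{3/4}$ times the remainder has a nondegenerate limit law (Kiefer, 1967). The power of $\delta$ in Theorem~\ref{T2} therefore cannot be raised. The next result shows that $\Delta_\delta$ cannot be replaced by $\|\cdot\|_2^2$, and that the covariance term cannot be dropped from \eqref{r}.

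\begin{prop}\label{P1}
Let $\rho(x)=|x|$, $f_o=0$, and let the errors be uniform on $[-1,1]$. There are convex constraint sets in $[-1,1]^n$ for which $\|\widetilde f_{n,k}\|_\infty=O(n^{-1/2})$ almost surely for $k=1,2$, and \eqref{r} holds with $r_n^2\asymp n^{-1/2}$, but $\Pr(\|\fh-\ft\|_2\ge cr_n)\to1$ for some $c>0$.
\end{prop}

Theorems~\ref{T1} and~\ref{T2} apply conditionally to any random design that is independent of the errors. Their proofs also cover independent errors with different distributions, provided that (A2) and (A3) hold uniformly, with slopes $\xi_i$ bounded away from zero and infinity. In that case $\xi$ is replaced by $\xi_i$ in the $i$th term of \eqref{LS}.

\section{Smoothing parameter selection}

The pseudo-data are not observable, so least-squares selection criteria cannot be applied to them directly. Our method shows that cross-validation with the robust loss recovers the right quantity, without estimates of $\xi$ or $\tau$.

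Assign each index $i$ to a fold $j_i\in\{1,\ldots,V\}$, uniformly and independently of everything else. Let $\fh^{(j)}$ minimize \eqref{M} with weight $0$ on fold $j$ and weight $V/(V-1)$ on the other observations, and put
\[
\CV(J)=\frac1n\sum_{i=1}^n\rho\big(Y_i-\fh^{(j_i)}(t_i)\big).
\]

\begin{theorem}\label{T3}
Assume (A1)--(A4) and (B1), that $\psi$ is bounded, and that $\|f-f_o\|_\infty+\Omega(f-f_o)\le M$ whenever $J(f)<\infty$. If $V\to\infty$, $Vr_n^2\to0$ and $V/(nr_n^2)\to0$, then
\[
\CV(J)=\frac1n\sum_{i=1}^n\rho(\epsilon_i)+\frac\xi2\|\fh-f_o\|_2^2+o_P(r_n^2).
\]
\end{theorem}

The first term does not depend on $J$, and the second is the loss of the fit to the full sample. Consider a fixed number of penalties that satisfy the hypotheses with a common $r_n$. They may differ in their smoothing parameter or in kind. The one minimizing $\CV$ has a loss within $o_P(r_n^2)$ of the smallest. The choice $V\asymp\log n$ is valid for every rate $r_n=n^{-\alpha}$ with $0<\alpha<1/2$.

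\section{Concluding remarks}

The similarity between M-type and least-squares smoothing splines is not due to the Hilbert space structure or to smoothness of the loss. It follows from convexity and independence, and it holds at the level of the estimators themselves.

The results concern averages over the design points and do not by themselves give pointwise limit laws. Theorem~\ref{T3} treats finitely many candidates and does not settle the conjecture on weighted generalized cross-validation in Kalogridis (2020). Auxiliary scale estimates and dependent errors also require further work, since both interfere with the conditioning on which our proofs rest.

\section*{References}
{\small\setlength{\parindent}{0pt}

Bellec, P.C., Kuchibhotla, A.K. (2019). First order expansion of convex regularized estimators. \emph{Adv. Neural Inf. Process. Syst.} 32.

Belloni, A., Chernozhukov, V., Chetverikov, D., Fern\'andez-Val, I. (2019). Conditional quantile processes based on series or many regressors. \emph{J. Econometrics} 213, 4--29.

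Boucheron, S., Lugosi, G., Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Cattaneo, M.D., Feng, Y., Shigida, B. (2024). Uniform estimation and inference for nonparametric partitioning-based M-estimators. arXiv:2409.05715.

Chinot, G., Lecu\'e, G., Lerasle, M. (2020). Robust statistical learning with Lipschitz and convex loss functions. \emph{Probab. Theory Related Fields} 176, 897--940.

Cox, D.D. (1983). Asymptotics for M-type smoothing splines. \emph{Ann. Statist.} 11, 530--551.

Efron, B. (2004). The estimation of prediction error: covariance penalties and cross-validation. \emph{J. Amer. Statist. Assoc.} 99, 619--632.

El Karoui, N., Bean, D., Bickel, P.J., Lim, C., Yu, B. (2013). On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci. USA} 110, 14557--14562.

Huber, P.J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} 1, 799--821.

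Huber, P.J. (1979). Robust smoothing. In \emph{Robustness in Statistics}, Academic Press, 33--47.

Kalogridis, I. (2020). Asymptotics for M-type smoothing splines with non-smooth objective functions. arXiv:2002.04898.

Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert spaces: consistency and rates of convergence. arXiv:2606.22993.

Kiefer, J. (1967). On Bahadur's representation of sample quantiles. \emph{Ann. Math. Statist.} 38, 1323--1342.

Koenker, R., Ng, P., Portnoy, S. (1994). Quantile smoothing splines. \emph{Biometrika} 81, 673--680.

Koml\'os, J., Major, P., Tusn\'ady, G. (1976). An approximation of partial sums of independent RV's, and the sample DF. II. \emph{Z. Wahrsch. Verw. Gebiete} 34, 33--58.

Madrid Padilla, O.H., Chatterjee, S. (2022). Risk bounds for quantile trend filtering. \emph{Biometrika} 109, 751--768.

Mammen, E., van de Geer, S. (1997). Locally adaptive regression splines. \emph{Ann. Statist.} 25, 387--413.

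Oh, H.-S., Nychka, D.W., Lee, T.C.M. (2007). The role of pseudo data for robust smoothing with application to wavelet regression. \emph{Biometrika} 94, 893--904.

Shang, Z., Cheng, G. (2013). Local and global asymptotic inference in smoothing spline models. \emph{Ann. Statist.} 41, 2608--2638.
\par}

\section*{Appendix: Proofs}

For vectors, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the unnormalized Euclidean norm and inner product. We write $[x]_\delta=\max\{-\delta,\min(x,\delta)\}$, and $\psi_-,\psi_+$ for the left and right derivatives of $\rho$. The function $H_\delta$ is $2\delta$-Lipschitz and satisfies
\begin{equation}\label{H}
H_\delta(x+y)\le4H_\delta(x)+4y^2,\qquad H_1(x)=[x]_1^2+(|x|-1)_+\le H_\delta(x)/\delta\quad(\delta\le1).
\end{equation}

\begin{lemma}\label{L1}
Let $\ell:\R\to\R$ be convex, let $w_1,\ldots,w_n\ge0$, and let $J$ satisfy (A4). Suppose that $\sum_iw_i\ell(y_i-f_i)+J(f)$ has a minimizer for every $y\in\R^n$. Then the minimizer of least norm is a Borel function of $y$, and its $i$th coordinate is nondecreasing in $y_i$.
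\end{lemma}

\begin{proof}
After adding $\gamma|f|^2$ the minimizer is unique and continuous in $y$. It converges to the minimizer of least norm as $\gamma\downarrow0$, so it suffices to treat $\gamma>0$. Let $y,y'$ differ only in that $y_i<y_i'$, and let $f,f'$ be the corresponding minimizers. If $f_i'<f_i$, adding the two strict optimality inequalities gives
\[
w_i\{\ell(y_i-f_i)+\ell(y_i'-f_i')\}<w_i\{\ell(y_i-f_i')+\ell(y_i'-f_i)\}.
\]
The two arguments on the right lie between those on the left and have the same sum. This contradicts convexity.
\end{proof}

The next lemma is the core of the argument. Functions inside expectations are evaluated at $\epsilon_1$.

\begin{lemma}\label{L2}
Under (A1)--(A3) there exist $\delta_1\in(0,1]$ and $C_0$ with the following property. Let $a,b:\R\to\R$ be nondecreasing with $\E a^2+\E b^2<\infty$, and let $s$ be measurable with $s(x)\in\partial\rho(x-a(x))$. For $0<\delta\le\delta_1$ put $e=b-[b]_\delta$. Then
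\begin{multline*}
\E\{(s-\psi+\xi b)(a-b)\}+\frac\xi2\E H_\delta(a-[b]_\delta)\\
\le C_0\Big[\delta\,\E(\psi a+\psi b)+\omega^2(\delta)\E b^2+(\E e^2\,\E[a]_1^2)^{1/2}+\E\{|e|(|a|-1)_+\}\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Choose $\kappa'>\kappa$ with $\Pr(\epsilon_1\ge\kappa')>0$ and $\Pr(\epsilon_1\le-\kappa')>0$, and let $I=[-\kappa',\kappa']$. Choose $\delta_1$ with $2\delta_1<\kappa'-\kappa$ and $\omega(\delta_1)\le\min(1,\xi/16)$. Write $\omega=\omega(\delta)$.

\emph{Step 1: preliminary bounds.} For a nondecreasing square-integrable $g$, put $g_0=g(0)$ and
\[
N(g)=g(\kappa')-g(-\kappa')+\E|g-g_0| .
\]
Since $\E\psi=0$ and $x\psi(x)\ge0$, we have $\E(\psi g)=\E\{|\psi||g-g_0|\}\ge0$. The half-lines $[\kappa',\infty)$ and $(-\infty,-\kappa']$ have positive probability, and $|\psi|$ is bounded away from zero on them. Monotonicity of $g$ therefore gives
\begin{equation}\label{mono}
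N(g)\le C\,\E(\psi g),\qquad \sup_I g^2\le C\,\E g^2 .
\end{equation}
Taking one-sided limits in the definition of $\omega$ gives
\begin{equation}\label{mean}
|\E\psi_\pm(\epsilon_1+t)-\xi t|\le\omega|t|,\qquad |t|\le2\delta .
\end{equation}
For $t\ge0$ let $\Psi_t(x)=\psi_+(x+t)-\psi_-(x-t)$. By (A2), $\Psi_t(x)\le C(1+t)$ for all $x$ and $t$. For small $t$ we use instead \eqref{mean} and the Lipschitz property. Together these give
\begin{equation}\label{inc}
\E\Psi_t\le Ct\quad\text{for all }t\ge0,\qquad \Psi_t(x)\le Ct\quad\text{if }x\notin I\text{ or }t\ge1 .
\end{equation}

\emph{Step 2: the case $|b|\le\delta$.} Put $d=a-b$ and $c=[a]_{2\delta}$. Let $s'=s$ where $c=a$, and $s'(x)=\psi(x-c(x))$ elsewhere. Where $a>c$ we have $d>0$ and $s\le s'$, and where $a<c$ both inequalities are reversed. Thus $sd\le s'd$. Moreover $(c-b)d\ge H_\delta(d)$, because either $c-b=d$, or $c-b$ has the sign of $d$ and modulus at least $\delta$. Hence
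\begin{equation}\label{split}
(s-\psi+\xi b)d\le Rd-\xi H_\delta(d),\qquad R=s'-\psi+\xi c .
\end{equation}
We bound the two terms in $\E(Rd)=\E\{R(d-d_0)\}+d_0\E R$.

We have $|R|\le\Psi_{2\delta}+2\xi\delta$. By \eqref{inc}, $\E|R|\le C\delta$, and $|R|\le C\delta$ outside $I$. On $I$ we have $|d-d_0|\le N(a)+N(b)$. It follows that
\begin{equation}\label{first}
\E|R(d-d_0)|\le C\delta\{N(a)+N(b)\}.
\end{equation}

Next let $c_-=c(-\kappa')$. For $x\in I$ we have $c(x)\ge c_-$, so $s'(x)\le\psi_+(x-c_-)$. For $x\notin I$, the points $x-c(x)$ and $x-c_-$ lie in the same open half-line on which $\psi$ is Lipschitz. So $s'(x)\le\psi_+(x-c_-)+C|c(x)-c_-|$ for all $x$, and \eqref{mean} yields $\E R\le\omega|c_-|+C\E|c-c_-|$. The same argument with $c(\kappa')$ and $\psi_-$ gives a lower bound. Therefore
\begin{equation}\label{second}
|\E R|\le\omega|c_0|+CN(c).
\end{equation}

For every $x$,
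\[
|a_0|\,|c(x)-c_0|\le8\delta\,|a(x)-a_0| .
\]
If $|a_0|\le4\delta$, this holds because truncation is $1$-Lipschitz. If $|a_0|>4\delta$, then $c(x)\ne c_0$ forces $|a(x)-a_0|\ge|a_0|/2$, while $|c(x)-c_0|\le4\delta$. Since $|d_0|\le|a_0|+\delta$, we conclude that
\begin{equation}\label{third}
|d_0|N(c)\le9\delta N(a).
\end{equation}

Finally, $|c_0|\le|b_0|+\min(|d_0|,3\delta)$, so $|c_0d_0|\le|b_0d_0|+3H_\delta(d_0)$. If $|d_0|>\delta$, then $|b_0d_0|\le H_\delta(d_0)$. Otherwise $\omega|b_0d_0|\le\xi H_\delta(d_0)/4+\omega^2b_0^2/\xi$. As $4\omega\le\xi/4$, in both cases
\begin{equation}\label{fourth}
\omega|c_0d_0|\le\frac\xi2H_\delta(d_0)+\frac{\omega^2b_0^2}{\xi}
\le\frac\xi2\E H_\delta(d)+\xi\delta\{N(a)+N(b)\}+C\omega^2\E b^2 .
\end{equation}
The second inequality uses the Lipschitz property of $H_\delta$ and \eqref{mono}. Combining \eqref{split}--\eqref{fourth} with \eqref{mono} proves the lemma when $e=0$.

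\emph{Step 3: general $b$.} Write $\bar b=[b]_\delta$. Both $\bar b$ and $e$ are nondecreasing, so $\E(\psi\bar b)\le\E(\psi b)$. Since $e\bar b\ge0$, expanding the product gives
\[
(s-\psi+\xi b)(a-b)\le(s-\psi+\xi\bar b)(a-\bar b)+|e||s-\psi|+\xi|e||a| .
\]
Step 2 applies to the first term. We have $|s-\psi|(x)\le\Psi_{|a(x)|}(x)$. By \eqref{inc} this is at most $C|a(x)|$ unless $x\in I$ and $|a(x)|<1$. In that case it is at most $\Psi_\alpha(x)$, where $\alpha=\sup_I|[a]_1|$. Thus
\[
\E\{|e||s-\psi|\}\le C\E|ea|+C\alpha\sup_I|e| .
\]
Apply \eqref{mono} to $e$ and $[a]_1$, write $|a|=|[a]_1|+(|a|-1)_+$, and use the Schwarz inequality. This completes the proof.
\end{proof}

\subsection*{Proof of Theorems~\ref{T1} and~\ref{T2}}

Put $\delta_0=\min\{\delta_1,1/(2C_0)\}$, $G=nr_n^2\ge1$, $\bpsi=(\psi(\epsilon_i))_{i\le n}$, $\cJ(u)=nJ(f_o+u)$ and $v_k=\widetilde f_{n,k}-f_o$.

\emph{Step 1: the least-squares fits.} The optimality condition is $k\bpsi-\xi v_k\in\partial\cJ(v_k)$. Since $\partial\cJ$ is monotone, $v_k$ is a Lipschitz function of $\bpsi$ and
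\[
\xi|v_2-v_1|^2\le\langle\bpsi,v_2-v_1\rangle .
\]
By Lemma~\ref{L1}, the $i$th coordinate of $v_k$ is nondecreasing in $\epsilon_i$, so $\E\langle\bpsi,v_k\rangle\ge0$. Taking expectations in the last display and using \eqref{r}, we get
\begin{equation}\label{vk}
\E|v_k|^2+\E\langle\bpsi,v_k\rangle\le CG,\qquad k=1,2 .
\end{equation}

\emph{Step 2: localization.} For Theorem~\ref{T1}, the estimator exists by compactness. We put $a=\fh-f_o$, $z=0$ and $B=0$.

For Theorem~\ref{T2}, put $B=KG$ and
\[
\mathcal C=\Big\{u\in\R^n:\sum_i(|u_i|-1)_+\le B\Big\},
\]
a compact convex set containing $[-1,1]^n$. Let $a$ minimize
\[
\sum_i\rho(\epsilon_i-u_i)+\cJ(u)+\tfrac12\operatorname{dist}^2(u,\mathcal C),
\]
with ties broken by the norm of $f_o+u$. Let $z$ be $a$ minus its projection on $\mathcal C$, which is the gradient of the last term at $a$. We have $\rho(\epsilon_i-u_i)-\rho(\epsilon_i)\ge-\psi(\epsilon_i)u_i$, and $\cJ$ has an affine minorant. Hence $a$ exists. Comparison with a fixed point of finite penalty bounds $|a|$ by a deterministic multiple of $1+|\bpsi|$, so $\E|a|^2<\infty$.

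If $\sum_i(|a_i|-1)_+<B$, the added term vanishes near $a$. By convexity, $f_o+a$ then minimizes \eqref{M}. It has the least norm among nearby minimizers, and hence among all of them. So on this event $\fh$ exists and equals $f_o+a$.

\emph{Step 3: the basic inequality.} Fix $k\in\{1,2\}$ and $\delta\le\delta_0$. Put $b=v_k$, $\bar b=([b_i]_\delta)_i$, $e=b-\bar b$ and $\mu=(a+b)/2$. Let $s_i=\psi_+(\epsilon_i-a_i)$ if $a_i>b_i$, and $s_i=\psi_-(\epsilon_i-a_i)$ otherwise. The derivative of the objective at $a$ in the direction $b-a$ is nonnegative, so by convexity of $\cJ$,
\[
\langle s-z,a-b\rangle+2\{\cJ(\mu)-\cJ(a)\}\ge0 .
\]
The optimality condition for $b$ gives $2\{\cJ(\mu)-\cJ(b)\}\ge\langle k\bpsi-\xi b,a-b\rangle$. In Theorem~\ref{T2}, $\bar b\in\mathcal C$ implies $\langle z,a-\bar b\rangle\ge|z|^2$, and in Theorem~\ref{T1} this is trivial. Writing $D_k=nD(f_o+a,f_o+b)$, we obtain
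\begin{equation}\label{basic}
\sum_{i=1}^n\{s_i-\psi(\epsilon_i)+\xi b_i\}(a_i-b_i)\ \ge\ (k-1)\langle\bpsi,a-b\rangle+2D_k+|z|^2-|z||e| .
\end{equation}

Given the other errors, $a_i$ and $b_i$ are nondecreasing functions of $\epsilon_i$, by Lemma~\ref{L1}. We may therefore apply Lemma~\ref{L2} conditionally to each summand on the left. For the last term in that lemma, we use $(|a_i|-1)_+\le M|[a_i]_1|$ in Theorem~\ref{T1}, and
\[
\sum_i|e_i|(|a_i|-1)_+\le B\|b\|_\infty+|e||z|
\]
in Theorem~\ref{T2}. Note that $(C_0+1)|e||z|-|z|^2\le C|e|^2$. Put $T=\E|e|^2$ and $U=\E\sum_iH_1(a_i)<\infty$. Summing over $i$, and using the Schwarz inequality and \eqref{vk}, we find
\begin{multline}\label{master}
\frac\xi2\E\sum_iH_\delta(a_i-\bar b_i)+2\E D_k+(k-1-C_0\delta)\E\langle\bpsi,a\rangle\\
\le C\big[\{k-1+\delta+\omega^2(\delta)\}G+(TU)^{1/2}+T+B\,\E\|v_k\|_\infty\big].
\end{multline}
Here $\E\langle\bpsi,a\rangle\ge0$, again by monotonicity.

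\emph{Step 4: $k=2$.} Take $\delta=\delta_0$, so that $k-1-C_0\delta\ge1/2$, and note that $T\le G$. By \eqref{H},
\[
U\le C\,\E\sum_iH_{\delta_0}(a_i-\bar b_i)+CG .
\]
The term $(GU)^{1/2}$ in \eqref{master} can thus be absorbed on the left, which gives
\begin{equation}\label{rate}
U+\E\langle\bpsi,a\rangle\le CG',\qquad G'=G+B\,\E\|v_2\|_\infty .
\end{equation}

\emph{Step 5: $k=1$.} Let $\delta$ satisfy \eqref{L}, which says that $T\le\delta^2G$. Inserting \eqref{rate} in \eqref{master} and using \eqref{H},
\begin{equation}\label{final}
\E\{n\Delta_\delta(a-v_1)+D_1\}\le C\big[\{\delta+\omega^2(\delta)\}G'+B\,\E\|v_1\|_\infty\big].
\end{equation}
In Theorem~\ref{T1} we have $B=0$ and $a_i^2\le\max(1,M)H_1(a_i)$, so \eqref{rate} and \eqref{final} are the two assertions.

In Theorem~\ref{T2} we may assume $\E\|v_2\|_\infty\le1$, so that $G'\le2KG$. By \eqref{H}, \eqref{rate} and Markov's inequality,
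\[
\Pr\Big(\sum_i(|a_i|-1)_+\ge B\Big)\le C(K^{-1}+\E\|v_2\|_\infty).
\]
Outside this event $a=\fh-f_o$. The right-hand sides of \eqref{rate} and \eqref{final} are at most $CKG$ and $CK\{\delta+\omega^2(\delta)\}G$. Two further applications of Markov's inequality finish the proof. \qed

\subsection*{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $v_0$ minimize $Q(u)=\xi|u|^2/2+\cJ(u)$, and put
\[
\Phi(y)=\max_u\{\langle y,u-v_0\rangle-Q(u)+Q(v_0)\}.
\]
This function is convex and differentiable, with $\nabla\Phi(\bpsi)=v_1-v_0$. By strong convexity of $Q$,
\[
\tfrac\xi2|v_1-v_0|^2\le\Phi(\bpsi)\le\langle\bpsi,v_1-v_0\rangle .
\]
So $\E\Phi(\bpsi)\le CG$ and $|v_0|^2\le CG$, by \eqref{vk}. A differentiable convex function of independent variables taking values in an interval of length $l$ has variance at most $l^2$ times its mean squared gradient (Boucheron et al., 2013, Theorem 3.17). Hence $\operatorname{Var}\Phi(\bpsi)\le CG$, and so $\E|v_1|^4\le CG^2$. For fixed $\delta$,
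\[
\sum_i\E(|v_{1,i}|-\delta)_+^2\le(\E|v_1|^4)^{1/2}\Pr(\|v_1\|_\infty>\delta)^{1/2}=o(G).
\]
Thus Theorem~\ref{T2} applies, for large $n$, to every fixed $\delta\le\delta_0$. Use \eqref{norms}, and let $n\to\infty$, then $\delta\to0$, then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Fix $K$ and let $a$ be the localized vector of Step 2. Comparing each objective with its value at zero gives
\[
\cJ(v_k)-\cJ(0)\le k\langle\bpsi,v_k\rangle,\qquad \cJ(a)-\cJ(0)\le\langle\bpsi,a\rangle .
\]
By (B1), (B2) and \eqref{vk}, $\E\|v_k\|_\infty\le\eta(A+Cr_n^2/\lambda)+CC_\eta r_n$ for large $n$. Since $\eta$ is arbitrary, $\E\|v_k\|_\infty\to0$. The same argument, with \eqref{rate} and \eqref{norms}, gives $\E\|a\|_\infty\to0$. As $a=\fh-f_o$ with probability at least $1-C/K-o(1)$, we get $\|\fh-f_o\|_\infty=o_P(1)$. Now apply Corollary~\ref{C1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
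The matrix $\mathbf S$ is symmetric with eigenvalues in $[0,1]$, and $v_k=\mathbf Sf_o-f_o+k\mathbf S\bpsi/\xi$. So \eqref{r} holds with $r_n^2=C(\|\mathbf Sf_o-f_o\|_2^2+n^{-1}\Tr\mathbf S)$, which is $O(\delta_n^2)$. Let $h=\max_iS_{ii}$. Since $\sum_jS_{ij}^2\le h$, Hoeffding's inequality gives $\Pr(|(\mathbf S\bpsi)_i|>x)\le2\exp\{-x^2/(Ch)\}$. If $\delta$ is a large enough multiple of $\delta_n$, then $\E\|v_k\|_\infty\le\delta$ and the left-hand side of \eqref{L} is $O(hn^{-2})$. Thus \eqref{L} holds for large $n$, and the result follows from Theorem~\ref{T2} and \eqref{norms}.
\end{proof}

\subsection*{Proof of Proposition~\ref{P1}}

Here $\xi=1$. Let $l=\lfloor n^{1/2}\rfloor$, and constrain $u\in[-1,1]^n$ by
\[
\sum_{i\le l}|u_i|+(1+n^{-1})\sum_{i>l}|u_i|\le l/4 .
\]
The projection of $k\bpsi$ on this weighted $\ell_1$-ball is given by soft thresholding. Its first $l$ coordinates have a common modulus $\alpha$, and the others have modulus between $\alpha-2/n$ and $\alpha$. Hence $\alpha\le(l/4+2)/n$. For large $n$ the projection lies in the cube and so equals $v_k$. Also $\langle\bpsi,v_2\rangle\le l/4$, so \eqref{r} holds with $r_n^2\asymp l/n$.

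Every feasible $u$ satisfies
\[
\sum_i|\epsilon_i-u_i|\ge\sum_i|\epsilon_i|-\sum_i|u_i|\ge\sum_i|\epsilon_i|-l/4 .
\]
With probability tending to one, $\sum_{i\le l}|\epsilon_i|\ge l/4$. A multiple of $(\epsilon_1,\ldots,\epsilon_l,0,\ldots,0)$ then attains equality. Every minimizer therefore has $\sum_i|u_i|=l/4$, and by the constraint it vanishes for $i>l$. Thus $\|\fh\|_2^2\ge l/(16n)$, whereas $\|\ft\|_2^2=O(1/n)$. \qed

\subsection*{Proof of Theorem~\ref{T3}}

By (B1), \eqref{vk} and Theorem~\ref{T1}, the sup-norms of $v_1$, $v_2$ and $\fh-f_o$ tend to zero in mean. Corollary~\ref{C1} gives $|\fh-f_o-v_1|^2=o_P(G)$, and its proof shows that each fixed $\delta\le\delta_0$ satisfies \eqref{L} for large $n$.

\emph{Step 1: one fold.} Fix a fold $j$ and let $a=\fh^{(j)}-f_o$. Let $a_i^+$ and $a_i^\circ$ be the values of $a_i$ when observation $i$ is used and withheld, all else being unchanged. Neither depends on $j_i$. The first is nondecreasing in $\epsilon_i$, and the second does not depend on $\epsilon_i$.

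Moreover, $a_i^+$ lies between $\epsilon_i$ and $a_i^\circ$. To see this, add the ridge term of Lemma~\ref{L1} and minimize out the other coordinates. Then $a_i^+$ minimizes the sum of a multiple of $\rho(\epsilon_i-\cdot)$ and a strictly convex function that is minimal at $a_i^\circ$. The property persists as $\gamma\downarrow0$.

Let $\E_i$ denote expectation over $\epsilon_i$ alone. Evaluating $a_i^+$ at $\epsilon_i=\pm\kappa'$, and at $\epsilon_i=a_i^\circ$, where it equals $a_i^\circ$, we obtain from $|a_i^\circ|\le M$ and \eqref{mono} that
\begin{equation}\label{loo}
(a_i^\circ)^2\le C\,\E_i(a_i^+)^2,\qquad \E_i|a_i^+-a_i^\circ|\le C\,\E_i\{\psi(\epsilon_i)a_i^+\}\quad\text{if }|a_i^\circ|\le\kappa' .
\end{equation}

As in \eqref{basic}, with $b=v_k$ and the weights $w_i\in\{0,V/(V-1)\}$,
\[
\sum_i\{w_is_i-k\psi(\epsilon_i)+\xi b_i\}(a_i-b_i)\ge0 .
\]
Averaged over $j_i$, the $i$th summand equals
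\[
\{s_i^+-k\psi(\epsilon_i)+\xi b_i\}(a_i^+-b_i)+V^{-1}\{k\psi(\epsilon_i)-\xi b_i\}(a_i^+-a_i^\circ),
\]
where $s_i^+\in\partial\rho(\epsilon_i-a_i^+)$. Lemma~\ref{L2} applies to the first term and \eqref{loo} to the second. So \eqref{master} holds with $a^+$ in place of $a$, with $B=0$ and without $D_k$, once
\[
V^{-1}\{2\E\langle\bpsi,a^+\rangle+C(GU)^{1/2}\}
\]
is added on the right. For $V\ge8$, Steps 4 and 5 of that proof now give
\[
\E|a^+|^2+\E|a^\circ|^2+\E\langle\bpsi,a^+\rangle\le CG,\qquad \E\sum_iH_\delta(a_i^+-v_{1,i})\le C\zeta G,
\]
where $\zeta=\delta+\omega^2(\delta)+V^{-1}$. By \eqref{loo} and the Lipschitz property of $H_\delta$,
\begin{equation}\label{held}
\E\sum_iH_\delta(a_i^\circ-v_{1,i})\,\mathcal I(|a_i^\circ|\le\delta)\le C\zeta G .
\end{equation}

\emph{Step 2: all folds.} Let $x_i=\fh^{(j_i)}(t_i)-f_o(t_i)$. The event $\{j_i=j\}$ has probability $1/V$ and is independent of $(a_i^\circ,v_{1,i})$. Summing over $j$ shows that $\E|x|^2\le CG$ and that \eqref{held} holds with $x$ in place of $a^\circ$.

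Each fold has $\E\|a\|_2^2\le Cr_n^2$. By (B1) and Markov's inequality, $\Pr(\|a\|_\infty>\delta/2)=O(r_n^2)$ for fixed $\delta$. Since $Vr_n^2\to0$, both $\|x\|_\infty$ and $\|v_1\|_\infty$ are at most $\delta/2$ with probability tending to one. As $\delta$ is arbitrary, $|x-v_1|^2=o_P(G)$. Hence
\[
|x|^2=|\fh-f_o|^2+o_P(G).
\]

\emph{Step 3: the criterion.} Condition on the fold assignment and on the data outside fold $j$. The variables $\rho(\epsilon_i-[x_i]_\delta)-\rho(\epsilon_i)$ with $j_i=j$ are then independent. Their variances are at most $Cx_i^2$, and their means differ from $\xi[x_i]_\delta^2/2$ by at most $\omega(\delta)x_i^2$. Summing over the folds and using the Schwarz inequality,
\[
\E\Big|\sum_i\Big\{\rho(\epsilon_i-[x_i]_\delta)-\rho(\epsilon_i)-\frac\xi2[x_i]_\delta^2\Big\}\Big|\le C(VG)^{1/2}+C\omega(\delta)G .
\]
The truncation is inactive with probability tending to one, $V=o(G)$, and $\delta$ is arbitrary. Dividing by $n$ gives the theorem. \qed

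\end{document}
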